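\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On the determination of an inhomogeneous elastic inclusion\\ using only shear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scattering by an inhomogeneous isotropic elastic inclusion in three dimensions. We prove that the $S$-part of the far field, for all incident plane waves at any one frequency, determines the shape of the inclusion, both Lam\'e coefficients and the density. So do the far fields of the incident $S$-waves alone. The interface is Lipschitz, the shear modulus is $C^{1,1}$ inside and jumps across the interface, and the first Lam\'e coefficient and the density are only bounded and measurable. The proof includes global uniqueness for the elastic Calder\'on problem at this regularity, even if the Dirichlet-to-Neumann map is known only up to an operator of finite rank. We also construct smooth isotropic media which, at a given frequency, scatter no incident $P$-wave.
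\end{abstract}

\section{Introduction}
Let $D\subset\R^3$ be a nonempty bounded open set with Lipschitz boundary and connected exterior. By a \emph{medium} we mean real, bounded and measurable functions $\lambda,\mu,\rho$, equal to constants $\lambda_0,\mu_0,1$ outside $D$, such that
\begin{equation}\label{adm}
\mu,\ 3\lambda+2\mu,\ \rho\ \geq c>0,\qquad \mu|_D\in C^{1,1}(\overline D).
\end{equation}
Here $C^{1,1}(\overline D)$ consists of the restrictions of functions with Lipschitz gradient in $\R^3$. We fix a frequency $\kappa>0$ and write
\[
\epsilon(u)=\tfrac12(\nabla u+\nabla u^\top),\qquad \sigma(u)=\lambda(\div u)I+2\mu\epsilon(u),\qquad Lu=\div\sigma(u)+\kappa^2\rho u .
\]
The background operators are $\sigma_0$ and $L_0$. We set $\lambda_D=\lambda-\lambda_0$, $\mu_D=\mu-\mu_0$, $\sigma_D=\sigma-\sigma_0$, and denote the wave numbers by $\kappa_p=\kappa/\sqrt{\lambda_0+2\mu_0}$ and $\kappa_s=\kappa/\sqrt{\mu_0}$. An incident field $v$, with $L_0v=0$, produces the scattered field $u^s=u^s(v)$ defined by
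\begin{equation}\label{scat}
\begin{cases}
Lu^s=-(L-L_0)v\quad\text{in }\R^3,\\
u^s\ \text{satisfies the Kupradze radiation condition.}
\end{cases}
\end{equation}
At infinity,
\[
u^s(x)=\frac{e^{i\kappa_p|x|}}{|x|}u_p^\infty(\hat x)+\frac{e^{i\kappa_s|x|}}{|x|}u_s^\infty(\hat x)+O(|x|^{-2}),\qquad \hat x=x/|x|,
\]
where the $P$-part $u_p^\infty$ is parallel to $\hat x$ and the $S$-part $u_s^\infty$ is orthogonal to it. The pressure waves $de^{i\kappa_pd\cdot x}$ and the shear waves $d^\perp e^{i\kappa_sd\cdot x}$, with $d\in\mathbb S^2$ and any $d^\perp$ orthogonal to $d$, give the far field matrix
\begin{equation}\label{matrix}
\begin{bmatrix}
u_p^{\infty,p}(\hat x,d)&u_p^{\infty,s}(\hat x,d)\\
u_s^{\infty,p}(\hat x,d)&u_s^{\infty,s}(\hat x,d)
\end{bmatrix},
\end{equation}
in which the superscript is the type of the incident wave. One obtains the second row by recording only $S$-waves, and the second column by sending only $S$-waves. By reciprocity the two off-diagonal entries determine each other, see \cite{AK}, so these two sets of data are equivalent. Our aim is to show that they determine $D$, $\lambda$, $\mu$ and $\rho$.

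H\"ahner and Hsiao \cite{HH} proved that the whole matrix \eqref{matrix} determines an obstacle. Gintides and Sini \cite{GS} showed that one entry suffices for smooth obstacles, and Hu, Kirsch and Sini \cite{HKS} lowered the regularity in the rigid case. Kar and Sini \cite{KS} recovered Lipschitz shapes from any one entry, also for penetrable inclusions with a jump of $\mu$. These results concern the shape and leave open whether one type of waves identifies the material. Challa, Gangadaraiah and Sini \cite{CGS} extract the density from $P$-waves, with known constant Lam\'e coefficients, by injecting small resonant particles into the body.

With complete data, H\"ahner \cite{H} determined the density when $\lambda$ and $\mu$ are constant. Nakamura and Uhlmann \cite{NU} and Eskin and Ralston \cite{ER} determined smooth Lam\'e coefficients when $\mu$ is close to a constant. This smallness condition was removed recently, in the smooth static problem, by OpenAI \cite{OA} and by Diao and Durdiev \cite{DD}. At a fixed positive frequency, Diao, Dong, Durdiev and Zhou \cite{DDDZ} determine $\lambda,\mu\in C^{16}$ and $\rho\in C^{15}$ from the full Dirichlet-to-Neumann map of a $C^9$ domain.

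Here we use one row of \eqref{matrix}, with $\lambda,\rho\in L^\infty$, $\mu\in C^{1,1}(\overline D)$ and $D$ Lipschitz. There are two steps. First, an interface converts part of every incident $P$-wave into an $S$-wave, apart from a finite dimensional space of exceptions. By time reversal, the second row then fixes the whole far field operator up to finite rank. Second, two different media cannot have Cauchy data which agree up to finite rank. A linearized scalar statement of this kind appears in \cite{R}.

The second step follows the scheme of \cite{OA}, see also \cite{DD}. One transfers exponentially growing solutions from one medium to the other, compares their amplitudes by a matrix, and shows that this matrix is holomorphic in the complex direction and hence rigid. The use of holomorphy goes back to Eskin \cite{E} and Ceki\'c \cite{Ce}. We add three ingredients: a first order form of the system which contains no derivative of $\lambda$ or $\rho$, an argument which removes finitely many linear constraints, and a proof of holomorphy for bounded measurable coefficients (Lemma \ref{hol}). No uniqueness theorem from these papers is used.

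Section 2 gives the first order system and links the second row of \eqref{matrix} to the Cauchy data. The results are stated in Section 3 and proved in Sections 4, 5 and 6. The Appendix contains the derivation of the first order system and its weighted estimates. All dot and cross products are complex bilinear.

\section{The reductions linking the far field to a first order system}
\subsection{The Lam\'e system as a Stokes system}
Let $B$ be a ball centered at the origin and suppose, for the next two lemmas, that $\mu\in C^{1,1}(\overline B)$. We introduce the bounded functions
\begin{equation}\label{coef}
n=\nabla\log\mu,\qquad b=\frac{\mu}{\lambda+2\mu},\qquad \gamma=1-b,\qquad V=\frac{\kappa^2\rho}{\mu}-\Delta\log\mu .
\end{equation}
By \eqref{adm}, $b$ and $\gamma$ have positive lower bounds. A \emph{state} is a triple $X=(w,P,\omega)\in L^2(B;\C^3\times\C\times\C^3)$ with $\omega=\curl w$. We set
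\begin{gather*}
q(X)=bP+\gamma\, n\cdot w,\qquad F(X)=q(X)n-n\times\omega-Vw,\\
\cP X=\big(\div w-q(X),\ \nabla P-\curl\omega-F(X)\big).
\end{gather*}

\begin{lemma}\label{stokes}
If $u\in H^1(B)$ and $Lu=0$, then the state
\begin{equation}\label{state}
w=\mu u,\qquad P=(\lambda+2\mu)\div u+n\cdot w,\qquad \omega=\curl w
\end{equation}
satisfies $\cP X=0$. Conversely, every state with $\cP X=0$ has this form, with $u\in H^1_{loc}(B)$ and $Lu=0$.
\end{lemma}

\begin{lemma}\label{carl}
Let $e,\eta\in\R^3$ be orthonormal and let $\|\cdot\|$ be the norm of $L^2(B)$. For all large $\tau$, with $C$ independent of $\tau$, the following hold.
\begin{enumerate}
\item Every state with compact support in $B$ satisfies $\|e^{-\tau e\cdot x}X\|\le C\|e^{-\tau e\cdot x}\cP X\|$.
\item For $f\in L^2(B)^4$ there is a state with $\cP X=f$ and $\|e^{-\tau e\cdot x}X\|\le C\|e^{-\tau e\cdot x}f\|$.
\item If $A$ is a bounded measurable matrix and $Z\in L^2$ has compact support in $B$, then $\|Z\|\le C\|(e+i\eta)\cdot\nabla Z-AZ\|$, where $C$ depends only on $B$ and $\|A\|_\infty$.
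\end{enumerate}
\end{lemma}
Both lemmas are proved in the Appendix.

\subsection{Time reversal}
We return to a general medium. The weak form of \eqref{scat} is
\begin{equation}\label{weak}
\int_{\R^3}\sigma(u^s):\epsilon(\overline\varphi)+\int_D\sigma_D(v):\epsilon(\overline\varphi)=\kappa^2\int_{\R^3}\rho u^s\cdot\overline\varphi+\kappa^2\int_D(\rho-1)v\cdot\overline\varphi
\end{equation}
for compactly supported $\varphi\in H^1$. If $v=0$, Rellich's lemma gives $u^s=0$ outside $D$. We may then change the coefficients outside $D$ so that $\mu\in C^{1,1}(\R^3)$, and Lemma \ref{carl}(1) gives $u^s=0$. By the usual Fredholm argument, $v\mapsto u^s(v)$ is well defined and continuous from $H^1(D)$ to $H^1_{loc}(\R^3)$.

Let $G_t(x)=e^{i\kappa_t|x|}/(4\pi|x|)$, $t=p,s$, and let $\Phi=\kappa^{-2}\big(\kappa_s^2G_sI+\nabla\nabla^\top(G_s-G_p)\big)$ be the fundamental tensor. Then $u^s=\Phi*f$ with $f=(L-L_0)(v+u^s)$. A Herglotz wave is a superposition of plane waves with an $L^2(\mathbb S^2)$ density. If $v$ is one, then so is
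\begin{equation}\label{hdef}
h:=-2i(\operatorname{Im}\Phi)*\overline f=-\frac{i}{2\pi}\sum_{t=p,s}\kappa_t\int_{\mathbb S^2}\overline{u_t^\infty(d)}\,e^{-i\kappa_td\cdot x}\,ds(d).
\end{equation}
The field $\overline{u^s}-h=\Phi*\overline f$ is radiating, and $L(\overline v+\overline{u^s})=0$ because the coefficients are real. Hence
\begin{equation}\label{reversal}
u^s(\overline v+h)=\overline{u^s(v)}-h .
\end{equation}

Now take two media, indexed by $j=1,2$. Let $O$ be the unbounded component of $\R^3\setminus(\overline{D_1}\cup\overline{D_2})$. Let $\cN$ be the space of curl free Herglotz waves for which $u_s^\infty=0$ in the first medium. For a bounded Lipschitz open set $\Omega$ with exterior normal $\nu$, the Cauchy data are
\[
\cC_j=\big\{(u|_{\partial\Omega},\sigma_j(u)\nu):\ u\in H^1(\Omega),\ L_ju=0\text{ in }\Omega\big\}.
\]

\begin{lemma}\label{link}
Assume that the second rows of \eqref{matrix} agree for the two media.
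\begin{enumerate}
\item We have $\curl u_1^s(v)=\curl u_2^s(v)$ in $O$ if $v$ is a Herglotz wave or $v=\nabla G_p(\cdot-y)$ with $y\in O$.
\item If $\dim\cN<\infty$ and $\Omega\supset D_1\cup D_2$ has connected exterior, then $\cC_1\cap\cC_2$ has finite codimension in $\cC_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For Herglotz waves this follows from Rellich's lemma and analyticity. A functional on $H^1(D_1)\times H^1(D_2)$ acts on restrictions of smooth fields as a distribution $g$ supported outside $O$. If it annihilates the Herglotz waves, then $\Phi*g$ has zero far field and vanishes in $O$. Taking the divergence at $y$ shows that $g$ annihilates $\nabla G_p(\cdot-y)$. So this field is a limit of Herglotz waves in both norms at once, and the claim follows.

2. Let $v$ be a Herglotz wave and define $h_1,h_2$ by \eqref{hdef}. Their shear parts agree, so $h=h_1-h_2$ is curl free. By part 1 and \eqref{reversal}, we have in $O$
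\[
\curl u_1^s(h)=\curl u_1^s(\overline v+h_1)-\curl u_2^s(\overline v+h_2)=\curl\big(\overline{u_1^s(v)-u_2^s(v)}-h\big)=0 .
\]
Thus $v\mapsto h$ is an antilinear map into $\cN$. If $h=0$, the two full far fields of $v$ agree. Therefore the operator $Tv=(u_1^s(v)-u_2^s(v))|_{\R^3\setminus\overline\Omega}$ has finite rank on Herglotz waves.

These waves are dense in $\mathcal V=\{v\in H^1(\Omega):L_0v=0\}$. Indeed, if $g\in H^1(\Omega)^*$ annihilates them, then $\Phi*g\in H^1_0(\Omega)$ as above, and $g=-L_0(\Phi*g)$ annihilates $\mathcal V$. So $T$ has finite rank on $\mathcal V$. Every solution $u\in H^1(\Omega)$ of $L_1u=0$ equals $v+u_1^s(v)$, where $v=u-\Phi*(L_1-L_0)u\in\mathcal V$. If $Tv=0$, then \eqref{weak} shows that $v+u_2^s(v)$ has the same Cauchy data as $u$.
\end{proof}

\section{Uniqueness and non-uniqueness}
We consider two kinds of interfaces.
\begin{itemize}
\item[(A)] The trace of $\mu|_D$ differs from $\mu_0$ at every point of $\partial D$.
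\item[(B)] We have $\mu\in C^{1,1}(\R^3)$, and each point of $\partial D$ has a neighborhood $U$ such that $V-\kappa_s^2$ or $\kappa_s^2-V$ has a positive lower bound almost everywhere in $U\cap D$.
\end{itemize}
Condition (A) allows either sign of the jump and imposes nothing on $\lambda$ or $\rho$. When $\mu$ is constant near $\partial D$, condition (B) says that the density jumps. Our main result is the following.

\begin{theorem}\label{main}
Suppose that, at one frequency $\kappa>0$, two media have the same second row, or the same second column, of \eqref{matrix} for all $\hat x,d\in\mathbb S^2$.
\begin{enumerate}
\item If both satisfy {\rm(A)}, then $D_1=D_2$ and $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$ almost everywhere.
\item If the first satisfies {\rm(B)} and $\mu_2\in C^{1,1}(\R^3)$, then $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$ almost everywhere.
\end{enumerate}
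\end{theorem}

\subsection{The Calder\'on problem up to finite rank}
The space $\cN$ need not be zero: a radial medium does not convert the radial $P$-wave. So a uniqueness theorem for exact Cauchy data cannot be applied after Lemma \ref{link}, even for smooth coefficients. We prove the stronger statement that is needed.

\begin{theorem}\label{calderon}
Let $\Omega\subset\R^3$ be a bounded Lipschitz open set and let $\kappa\ge0$. For $j=1,2$, let $\lambda_j,\rho_j\in L^\infty(\Omega)$ and $\mu_j\in C^{1,1}(\overline\Omega)$ be real, with $\mu_j,\,3\lambda_j+2\mu_j\ge c>0$. If $\cC_1\cap\cC_2$ has finite codimension in $\cC_1$, then
\[
\lambda_1=\lambda_2,\qquad \mu_1=\mu_2,\qquad \kappa^2\rho_1=\kappa^2\rho_2\qquad\text{almost everywhere in }\Omega .
\]
\end{theorem}
The hypothesis holds if the Dirichlet-to-Neumann maps exist and differ by an operator of finite rank. Note that $\lambda$ enters the principal part of $L$ and is allowed to be discontinuous everywhere.

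\subsection{Media which are invisible to one type of waves}
Some condition such as (A) or (B) is necessary in Theorem \ref{main}. If $\mu\equiv\mu_0$ and $\rho\equiv1$, no shear wave is scattered, whatever $\lambda$ is. Pressure waves can also miss a medium completely.

\begin{theorem}\label{invisible}
Given $\kappa>0$ and a ball, there are radial media of class $C^\infty(\R^3)$, with nonconstant $\mu$, equal to the background outside the ball and arbitrarily close to it in $C^\infty$, such that at the frequency $\kappa$
\[
u_p^{\infty,p}=u_s^{\infty,p}=u_p^{\infty,s}=0\qquad\text{for all }\hat x,d\in\mathbb S^2 .
\]
\end{theorem}

We do not decide whether the first row of \eqref{matrix}, or a single entry, determines the coefficients under (A). The proof of Theorem \ref{main} does not carry over to the first row, because a radial inclusion has infinitely many independent torsional waves which produce no $P$-wave.

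\section{Proof of Theorem \ref{main}}
By reciprocity we may assume that the second rows agree. In this section we take Theorem \ref{calderon} for granted. A \emph{pressure wave} in $D$ is a field with $\curl v=0$ and $\nabla\div v=-\kappa_p^2v$ in $D$.

\subsection{The case of a jump of the shear modulus}
As in \cite{KS}, we exploit the fact that singular pressure and shear waves have the same leading form.

\begin{lemma}\label{convert}
Let a medium satisfy {\rm(A)} and let $U$ be a neighborhood of $z\in\partial D$. Let $v_m$ be pressure waves in $D$ such that $v_m\rightharpoonup0$ in $H^1(D)$ and $\curl u^s(v_m)\to0$ in $H^1(U\setminus\overline D)$. Then $v_m\to0$ in $H^1(U'\cap D)$ for some neighborhood $U'$ of $z$.
\end{lemma}
\begin{proof}
Shrink $U$ so that $U\setminus\overline D$ is Lipschitz and $\mu_D$ has one sign, and is bounded away from zero, in $U\cap D$. We have $u^s(v_m)\rightharpoonup0$ in $H^1_{loc}$. Outside $\overline D$,
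\[
(\lambda_0+2\mu_0)\nabla\div u^s=\mu_0\curl\curl u^s-\kappa^2u^s .
\]
So $\div u^s(v_m)$ is bounded in $H^1(U\setminus\overline D)$ and tends to zero in $L^2(U\setminus\overline D)$. Likewise $\div v_m\to0$ in $L^2(D)$.

Take $\chi\in C_c^\infty(U)$ real and equal to one near $z$. Dropping the index, put $v=\chi v_m$, $g=\chi u^s(v_m)$, and $u=v+g$ in $D$. Then $\div v$ and $\curl v$ tend to zero in $L^2(D)$, while $\div g$ and $\curl g$ tend to zero in $L^2(\R^3\setminus D)$. Let $\varphi=\varphi_m\rightharpoonup0$ in $H^1(\R^3)$ and test \eqref{weak} with $\chi\varphi$. Every term containing an undifferentiated factor tends to zero. Therefore
\begin{equation}\label{loc}
\int_{\R^3}\sigma(g):\epsilon(\overline\varphi)+\int_D\sigma_D(v):\epsilon(\overline\varphi)
=\int_{\R^3}\sigma_0(g):\epsilon(\overline\varphi)+\int_D\sigma_D(u):\epsilon(\overline\varphi)=o(1).
\end{equation}
Integration by parts gives
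\[
\int_{\R^3}\sigma_0(g):\epsilon(\overline\varphi)=\int_{\R^3}(\lambda_0+2\mu_0)\div g\,\div\overline\varphi+\mu_0\curl g\cdot\curl\overline\varphi .
\]
On the right, up to $o(1)$, we may integrate over $D$ only and replace $g$ by $u$. Thus
\begin{equation}\label{Q}
\int_D(\lambda+2\mu_0)\div u\,\div\overline\varphi+\mu_0\curl u\cdot\curl\overline\varphi+2\mu_D\,\epsilon(u):\epsilon(\overline\varphi)=o(1).
\end{equation}
Using a bounded extension operator, we can take $\varphi=u$ or $\varphi=v$ in \eqref{Q}.

Suppose $\mu_D>0$ and take $\varphi=u$. Since $\lambda+2\mu_0+\frac23\mu_D=\lambda+\frac23\mu+\frac43\mu_0\ge c$, the integrand is at least $c|\nabla u|^2$. So $\nabla u\to0$ in $L^2(D)$. Then \eqref{loc} with $\varphi=g$ gives $\nabla g\to0$, and hence $\nabla v\to0$.

Suppose $\mu_D<0$ and take $\varphi=v$. This gives $\int_D\mu_D\epsilon(u):\epsilon(\overline v)\to0$. Now \eqref{loc} with $\varphi=g$ yields
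\[
0\le\int_{\R^3}\sigma(g):\epsilon(\overline g)=-2\int_D\mu_D\epsilon(v):\epsilon(\overline u-\overline v)+o(1)=2\int_D\mu_D|\epsilon(v)|^2+o(1).
\]
So $\epsilon(v)\to0$. As $\curl v\to0$, again $\nabla v\to0$ in $L^2(D)$.
\end{proof}

We first show $D_1=D_2$, by Isakov's argument with singular sources \cite{I}. If $\partial O\subset\overline{D_1}\cap\overline{D_2}$, then $O$ is open and closed in each of the two connected exteriors, and $D_1=D_2$. Otherwise, after exchanging the indices, there is $z\in\partial O\cap\partial D_1$ with a neighborhood $U$ such that $\overline U\cap\overline{D_2}=\emptyset$ and $U\setminus\overline{D_1}\subset O$. Take $y_m\to z$ in $O$ and set
\[
v_m=\nabla G_p(\cdot-y_m)/\|\nabla G_p(\cdot-y_m)\|_{H^1(D_1)} .
\]
The denominators tend to infinity. So $v_m\to0$ smoothly away from $z$, weakly in $H^1(D_1)$ and strongly in $H^1(D_2)$. By interior regularity, $u_2^s(v_m)\to0$ in $H^2(U)$. Lemmas \ref{link}(1) and \ref{convert} now give $v_m\to0$ in $H^1(D_1)$, which contradicts the normalization.

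Next, suppose $\dim\cN=\infty$. Herglotz waves are analytic, so $\cN$ contains a sequence $v_m$ which is orthonormal in $H^1(D_1)$. It tends to zero weakly, hence strongly on compact subsets of $D_1$ by interior regularity. Since $\curl u_1^s(v_m)=0$ outside $\overline{D_1}$, Lemma \ref{convert} gives strong convergence near each boundary point. This is a contradiction. Lemma \ref{link}(2) and Theorem \ref{calderon}, with $\Omega=D_1=D_2$, prove part 1.

\subsection{The case of a continuous shear modulus}
It suffices to show that (B) implies $\dim\cN<\infty$, since we can then apply Lemma \ref{link}(2) and Theorem \ref{calderon} in a large ball. Suppose that $v_m\in\cN$ are orthonormal for the norm $(\int_D|v|^2+|\div v|^2)^{1/2}$. As above, $v_m\rightharpoonup0$ in $L^2(D)$, $v_m\to0$ on compact subsets of $D$, and $\div v_m\to0$ in $L^2(D)$. For an entire pressure wave,
\[
(L-L_0)v=\nabla(\lambda_D\div v)+2\div(v\otimes\nabla\mu)+\big(\kappa^2(\rho-1)-2\kappa_p^2\mu_D-2\Delta\mu\big)v .
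\]
All the coefficients vanish outside $\overline D$. Hence $u^s(v_m)\rightharpoonup0$ in $H^1_{loc}(\R^3)$.

Let $X'=(w',P',\omega)$ be the state of the total field minus the background state $(\mu_0v_m,(\lambda_0+2\mu_0)\div v_m,0)$. By \eqref{state}, $X'\rightharpoonup0$ in $L^2_{loc}(\R^3)$. By Lemma \ref{stokes}, the quantities $\div w'$, $\curl w'$, $\div\omega$ and $\nabla P'-\curl\omega$ are bounded in $L^2_{loc}$. They form an elliptic system, so $X'$ is bounded in $H^1_{loc}$ and tends to zero in $L^2_{loc}$. Consequently
\begin{equation}\label{B}
\nabla P'-\curl\omega=\mu_0\big(\gamma(n\cdot v_m)n-(V-\kappa_s^2)v_m\big)+o(1)\qquad\text{in }L^2_{loc}(\R^3).
\end{equation}
Outside $\overline D$ we have $\omega=0$, $n=0$ and $V=\kappa_s^2$. Thus $\omega\in H_0^1(D)$, and the trace of $P'$ tends to zero in $H^{1/2}(\partial D)$.

Let $\chi$ be a real cutoff near a boundary point. Multiply \eqref{B} by $\chi^2\overline{v_m}$ and integrate by parts in $D$. The field $\chi^2v_m$, its divergence and its curl are bounded in $L^2(D)$, so the left side tends to zero. We obtain
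\[
\int_D\chi^2\big((V-\kappa_s^2)|v_m|^2-\gamma|n\cdot v_m|^2\big)\to0 .
\]
The field $n$ is continuous and vanishes on $\partial D$. If $\supp\chi$ is small, (B) therefore gives $\chi v_m\to0$ in $L^2(D)$. So $v_m\to0$ in $L^2(D)$, a contradiction. \qed

\section{Proof of Theorem \ref{calderon}}
Let $m$ be the codimension of $\cC_1\cap\cC_2$ in $\cC_1$.

\subsection{The shear modulus at the boundary}
We use singular solutions, in the manner of Alessandrini \cite{A}.

\begin{lemma}\label{bdry}
The function $\mu_1-\mu_2$ and its gradient vanish on $\partial\Omega$.
\end{lemma}
\begin{proof}
If not, there is an open set $U$ meeting $\partial\Omega$ such that, in $U\cap\Omega$, the function $\mu_1-\mu_2$ has one sign and $|\mu_1-\mu_2|\ge c\dist(\cdot,\partial\Omega)$. This is clear if $\mu_1\ne\mu_2$ somewhere on $\partial\Omega$. In the remaining case, near a boundary point where the gradient is nonzero, $\partial\Omega$ lies in the $C^1$ surface $\{\mu_1=\mu_2\}$ and so coincides with it.

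Fix distinct points $z_1,\dots,z_N\in U\cap\partial\Omega$. For small $\delta$, choose $y_l$ with $|y_l-z_l|\le\delta$ and $\dist(y_l,\Omega)\ge c\delta$. For a unit vector $t\in\R^N$ put $v=\delta^{3/2}\sum_lt_l\nabla|x-y_l|^{-1}$. Uniformly in $t$,
\[
\|v\|_{L^2(\Omega)}\le C\delta,\qquad \|\nabla v\|^2_{L^2(\Omega\setminus U)}\le C\delta^3,\qquad J:=\int_{U\cap\Omega}|\mu_1-\mu_2||\nabla v|^2\ge c\delta .
\]
For the last bound, choose $l$ with $|t_l|$ largest and integrate over a ball of radius $c\delta$ in $\Omega$, within $\delta$ of $z_l$ and at distance at least $c\delta$ from $\partial\Omega$. Since $v$ is the gradient of a harmonic function,
\[
L_jv=2\div(v\otimes\nabla\mu_j)+(\kappa^2\rho_j-2\Delta\mu_j)v,\qquad \|L_jv\|_{H^{-1}(\Omega)}\le C\delta .
\]

The operator $L_j:H_0^1(\Omega)\to H^{-1}(\Omega)$ is Fredholm; let $K_j$ be its kernel. We impose three sets of linear conditions on $t$. First, $L_1v$ lies in the range, so that $u_1=v+g_1$ solves $L_1u_1=0$ for a unique $g_1\in H_0^1\cap K_1^\perp$. Second, the Cauchy data of $u_1$ belong to $\cC_2$. They are then the data of a real solution $u_2=v+g_2$, with $g_2\in H^1_0$ depending linearly on $t$. Third, $g_2\perp K_2$. The number of conditions is bounded independently of $\delta$ and $N$, so they can be met if $N$ is large. Then $\|g_j\|_{H^1}\le C\delta$, and Betti's identity reads
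\[
\int_\Omega(\lambda_1-\lambda_2)\div g_1\div g_2+2(\mu_1-\mu_2)\epsilon(u_1):\epsilon(u_2)-\kappa^2(\rho_1-\rho_2)u_1\cdot u_2=0 .
\]
It gives $J\le C(\delta^2+\delta J^{1/2})$, so $J\le C\delta^2$. This is impossible for small $\delta$.
\end{proof}

Extend $\mu_1$ to a positive $C^{1,1}$ function which is constant near infinity. Outside $\Omega$ put $\mu_2=\mu_1$, $\lambda_j=0$ and $\rho_j=1$. By Lemma \ref{bdry}, $\mu_2\in C^{1,1}(\R^3)$. Fix balls with $\overline\Omega\subset B\Subset B'$.

Suppose that $\cP_1X=0$ in $B$ and that the displacement of $X$ has its Cauchy data in $\cC_2$. Replacing it in $\Omega$ by the corresponding solution of the second system gives a state $\tilde X$ with $\cP_2\tilde X=0$ in $B$ and $\tilde X=X$ outside $\Omega$. We then say that $X$ \emph{transfers}. By Lemma \ref{carl}(1),
\begin{equation}\label{transfer}
\|e^{-\tau e\cdot x}(\tilde X-X)\|\le C\|e^{-\tau e\cdot x}(\cP_1-\cP_2)X\| ,
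\end{equation}
and $\cP_1-\cP_2$ is multiplication by a bounded matrix. Any $m+1$ solutions have a linear combination, with a unit vector of coefficients, which transfers.

\subsection{The amplitudes}
Let $\theta=e+i\eta$ with $e,\eta$ orthonormal, and write $\cD=\theta\cdot\nabla$ and $E_\tau=e^{\tau\theta\cdot x}$. The plane $\theta^\perp=\{\beta\in\C^3:\theta\cdot\beta=0\}$ consists of the vectors $\theta\times y$, $y\in\C^3$. We define a linear form $k$ on it by
\[
\theta\times\beta=k(\beta)\theta,\qquad\text{that is,}\qquad k(\theta\times y)=\theta\cdot y .
\]
Its kernel is $\C\theta$. Let $\mathcal E_\theta\subset\C^7$ be the three dimensional space of vectors $Y=(\alpha\theta,k(\beta),\beta)$ with $\alpha\in\C$ and $\beta\in\theta^\perp$. An \emph{amplitude} is an $L^2$ function with values in $\mathcal E_\theta$ which solves
\begin{equation}\label{transport}
2\cD\alpha=q(Y)-k(\beta),\qquad 2\cD\beta=\theta\times F(Y).
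\end{equation}
We write this as $\cD Y=AY$. In the coordinates $(\alpha,\beta)$, with $N=\theta\cdot n$,
\begin{equation}\label{A}
2A(\alpha,\beta)=\Big(\gamma\big(N\alpha-k(\beta)\big),\ \big(bk(\beta)+\gamma N\alpha\big)\theta\times n+N\beta\Big).
\end{equation}

\begin{lemma}\label{cgo}
\begin{enumerate}
\item If $\cP X_\tau=0$ and $E_\tau^{-1}X_\tau\rightharpoonup Y$ in $L^2(B)$ along a sequence $\tau\to\infty$, then $Y$ is an amplitude in $B$.
\item If $Y$ is an amplitude in $B'$, there are states with $\cP X_\tau=0$ in $B$ and $E_\tau^{-1}X_\tau\to Y$ in $L^2(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\curl w=\omega$, $\div\omega=0$ and $\nabla P-\curl\omega=F$, and hence also
\[
\Delta w=\nabla q-\curl\omega,\qquad \Delta\omega=\curl F .
\]
Multiply these five equations by $\tau^{-1}E_\tau^{-1}$ and pass to the limit in distributions, using $E_\tau^{-1}\Delta E_\tau=\Delta+2\tau\cD$. The first three show that $Y$ takes values in $\mathcal E_\theta$. The last two give \eqref{transport}.

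2. Let $Y_\varepsilon,\alpha_\varepsilon,\beta_\varepsilon,q_\varepsilon,F_\varepsilon$ be mollifications of $Y,\alpha,\beta,q(Y),F(Y)$. Near $\overline B$ they satisfy $2\cD\alpha_\varepsilon=q_\varepsilon-k(\beta_\varepsilon)$ and $2\cD\beta_\varepsilon=\theta\times F_\varepsilon$. Choose a smooth field $y$ with $\theta\times y=\beta_\varepsilon$. Then $2\cD y-F_\varepsilon=\psi\theta$ for a smooth function $\psi$. Define the state $X^0$ by
\[
w=\tau^{-1}\big(yE_\tau+\nabla(\alpha_\varepsilon E_\tau)\big),\qquad P=\tau^{-1}\big(\div(yE_\tau)-\psi E_\tau\big).
\]
As $\tau\to\infty$, uniformly on $B$,
\[
E_\tau^{-1}X^0\to Y_\varepsilon,\qquad E_\tau^{-1}\div w\to\theta\cdot y+2\cD\alpha_\varepsilon=q_\varepsilon,\qquad E_\tau^{-1}(\nabla P-\curl\omega)\to2\cD y-\psi\theta=F_\varepsilon .
\]
So $E_\tau^{-1}\cP X^0\to(q_\varepsilon-q(Y_\varepsilon),F_\varepsilon-F(Y_\varepsilon))$, and this limit tends to zero in $L^2(B)$ with $\varepsilon$. We remove the error by Lemma \ref{carl}(2) and let $\varepsilon\to0$ slowly enough as $\tau\to\infty$.
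\end{proof}

\subsection{The comparison matrix}
The lines $\C\theta$ form the conic $\Gamma=\{\theta\cdot\theta=0\}\subset\C\mathbb P^2$, which is a Riemann sphere. The form $k$ and the space $\mathcal E_\theta\simeq\C\theta\oplus\theta^\perp$ depend only on the line, and the spaces $\mathcal E_\theta$ form a holomorphic bundle $\mathcal E$ over $\Gamma$. The map $2A$ is the restriction to $\mathcal E_\theta$ of $X\mapsto((q(X)-P)\theta,\theta\cdot F(X),\theta\times F(X))$, which is linear in $\theta$.

\begin{lemma}\label{R}
There is $Z\in L^2(\R^3\times\Gamma;\operatorname{End}\mathcal E)$, vanishing for $x\notin\overline\Omega$, such that $R=I+Z$ satisfies, for every $\theta$,
\begin{equation}\label{Req}
\cD R=A_2R-RA_1 .
\end{equation}
\end{lemma}
\begin{proof}
Call $\theta$ \emph{good} if each amplitude of the first medium in $B'$ agrees on $B\setminus\Omega$ with an amplitude of the second medium in $B$.

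\emph{Step 1: for fixed $e$, at most $m$ of the vectors $e+i\eta$ are not good.} Suppose that $\theta_l=e+i\eta_l$, $l=0,\dots,m$, are distinct and that the property fails for amplitudes $Y^l$. Let $X^l_\tau$ be the solutions given by Lemma \ref{cgo}(2). Choose unit vectors $t(\tau)$ such that $X_\tau=\sum_lt_l(\tau)X_\tau^l$ transfers. Along a sequence $t(\tau)\to t$, and we may assume $t_0\ne0$. By the Riemann--Lebesgue lemma, $e^{-\tau\theta_0\cdot x}X_\tau\rightharpoonup t_0Y^0$. By \eqref{transfer}, $e^{-\tau\theta_0\cdot x}\tilde X_\tau$ is bounded. Any of its weak limits is an amplitude of the second medium and equals $t_0Y^0$ outside $\Omega$. This contradicts the choice of $Y^0$.

\emph{Step 2: frames.} Let $\theta$ be good and choose coordinates with $\cD=\partial_1+i\partial_2$. Let $Q\times T$, a disc times an interval, contain $B'$. For a bounded matrix $A^0$ in the plane, the equation $\cD\Psi=A^0\Psi$ has continuous invertible solutions on small discs, by a Neumann series with the Cauchy transform. Two of them differ by a holomorphic factor. Since holomorphic vector bundles over $\C$ are trivial \cite[Theorem 30.4]{F}, there is a continuous invertible solution $\Psi^0$ on $\overline Q$.

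The Cauchy transform $\cD^{-1}$ maps $L^4(Q)$ to $L^\infty(Q)$. So for $A$ near $A^0$ in $L^4(Q)$, the equation
\[
S=I+\cD^{-1}\big((\Psi^0)^{-1}(A-A^0)\Psi^0S\big)
\]
has a solution with $\|S-I\|_\infty\le\frac12$, continuous in $A$, and $\Psi=\Psi^0S$ solves $\cD\Psi=A\Psi$. As $L^4(Q)$ is separable, countably many such neighborhoods contain almost all the slices $A_1(\cdot,x_3)$. Hence, up to a null set, $T$ is a disjoint union of measurable sets $T_l$, such that on each $Q\times T_l$ there is a measurable solution of $\cD\Psi=A_1\Psi$ with $\Psi$ and $\Psi^{-1}$ bounded.

\emph{Step 3: construction of $Z$.} The columns of $1_{T_l}(x_3)\Psi$ are amplitudes. Since $\theta$ is good, they agree outside $\Omega$ with the columns of an $L^2$ solution $\tilde\Psi_l$ of $\cD\tilde\Psi_l=A_2\tilde\Psi_l$. On almost every slice both matrices are in $H^1_{loc}$, so the product rule applies. Thus $Z_l=1_{T_l}(\tilde\Psi_l\Psi^{-1}-I)$ is supported in $\overline\Omega$ and
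\[
\cD Z_l-A_2Z_l+Z_lA_1=1_{T_l}(A_2-A_1).
\]
By Lemma \ref{carl}(3), $Z=\sum_lZ_l$ converges in $L^2$, and $I+Z$ solves \eqref{Req}. The same estimate shows that a solution $Z$ supported in $\overline\Omega$ is unique, and bounded in $L^2$ uniformly in $\theta$. Good vectors are dense, so weak limits give a solution for every $\theta$. By uniqueness, it depends only on the line $\C\theta$ and is weakly continuous, hence measurable, on $\Gamma$.
\end{proof}

\subsection{Holomorphic dependence on the direction}
For smooth coefficients, one differentiates \eqref{Req} with respect to $\overline\theta$ and uses uniqueness. Here $Z$ is not known to be differentiable in $\theta$, and Lemma \ref{carl}(3) does not apply to its distributional derivative. Instead we estimate the distance from $Z$ to the holomorphic sections. The estimate has a borderline loss, which we control through the growth of the Sobolev constants, as in Yudovich's uniqueness argument \cite{Y}.

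Let $\mathcal F$ be a Hermitian holomorphic vector bundle over $\Gamma$. Let $\mathcal F(1)$ be the bundle whose sections are the $\mathcal F$-valued functions homogeneous of degree one in $\theta$.

\begin{lemma}\label{hol}
Let $\mathcal A(x,\cdot)$ and $H_0(x,\cdot)$ be holomorphic sections of $\operatorname{Hom}(\mathcal F,\mathcal F(1))$ and $\mathcal F(1)$, bounded and measurable in $x\in\R^3$. If $Z\in L^2(\R^3\times\Gamma;\mathcal F)$ has compact support and $\theta\cdot\nabla Z=\mathcal AZ+H_0$, then $Z(x,\cdot)$ is holomorphic for almost every $x$.
\end{lemma}
\begin{proof}
In this proof norms are computed with $|\theta|=1$, and $\Gamma$ has its round metric. Let $\Pi$ be the orthogonal projection of $L^2(\Gamma;\mathcal F)$ onto the finite dimensional space of holomorphic sections. Suppose that $W=Z-\Pi Z\neq0$, and let $r$ be the maximum of $|x|$ on its support. Fix $0<\varepsilon<1$ and a cutoff $\phi(x)$, equal to one near $\supp W$ and supported in $\{|x|^2\le r^2+\varepsilon\}$. With $Z_0=\phi\Pi Z$ we have
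\begin{equation}\label{GH}
\theta\cdot\nabla(W+Z_0)=G+H,\qquad G=\mathcal AW,\qquad H=\phi(\mathcal A\Pi Z+H_0)+(\theta\cdot\nabla\phi)\Pi Z .
\end{equation}
Both $Z_0$ and $H$ are in $L^2$ and holomorphic in $\theta$. For $s\ge1$ put $\|f\|_s^2=\int_\Gamma\int_{\R^3}|f|^2e^{s|x|^2}$. Since $W$ does not vanish on $\{|x|^2>r^2-\varepsilon\}$,
\begin{equation}\label{ratio}
\|G\|_s\le C\|W\|_s,\qquad \|H\|_s+\|Z_0\|_s\le C_\varepsilon e^{\varepsilon s}\|W\|_s .
\end{equation}
Constants denoted by $C$ are independent of $\varepsilon$ and $s$, and of $\zeta$ and $p$ below.

\emph{Step 1: thin slabs.} Let $\hat f(\zeta)=\int f(x)e^{-\zeta\cdot x}dx$, $\zeta\in\C^3$. By Plancherel's theorem and a Gaussian integration,
\[
\|f\|_s^2=c_s\int_\Gamma\int_{\C^3}|\hat f|^2e^{-|\operatorname{Re}\zeta|^2/s}
\]
for some $c_s>0$. We use $\|\cdot\|_s$ also for this norm on functions of $(\zeta,\theta)$. Put $z=\theta\cdot\zeta$. For compactly supported $f\in L^2$ and $t>0$,
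\begin{equation}\label{slab}
\|1_{\{|z|\le t\}}\hat f\|_s\le t s^{-1/2}\|f\|_s .
\end{equation}
To see this, fix $\theta$ and write $\zeta=z\overline\theta+\zeta'$ with $\theta\cdot\zeta'=0$. For fixed $\zeta'$, the function $|\operatorname{Re}\zeta|^2-|z|^2/2$ is harmonic in $z$. So the integrand has the form $|g(z)|^2e^{-|z|^2/2s}$ with $g$ entire. By the mean value inequality, such a function is bounded at every point by $(2\pi s)^{-1}$ times its integral over $\C$. This gives \eqref{slab}.

\emph{Step 2: decomposition.} Let $\chi=\chi_0(|z|)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{GH},
\[
K:=\hat W-\hat G/z=\hat H/z-\hat Z_0
\]
is holomorphic in $\theta$ where $z\ne0$, and
\begin{equation}\label{split}
\hat W=\chi\hat W+(1-\chi)\hat G/z+(1-\chi)K .
\end{equation}
The first two terms have norm at most $Cs^{-1/4}\|W\|_s$. This follows from \eqref{slab}, if we split the second one at $|z|=s^{1/4}$. Let $\Sigma_\zeta=\{\theta\in\Gamma:1\le|z|\le2\}$ and $K_0=1_{\Sigma_\zeta}K$. The first formula for $K$ and \eqref{slab} give
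\begin{equation}\label{K1}
\|K_0\|_s\le Cs^{-1/2}\|W\|_s .
\end{equation}

\emph{Step 3: the set $\Sigma_\zeta$.} We claim that, for $\zeta\ne0$,
\begin{equation}\label{geom}
|\Sigma_\zeta|\le C/|\zeta|,\qquad \|\nabla_\Gamma\chi\|_{L^2(\Gamma)}\le C,\qquad \|\nabla_\Gamma\chi\|_{L^\infty(\Gamma)}\le C|\zeta| .
\end{equation}
The last bound is immediate. Parametrize $\Gamma$ by $\theta=2^{-1/2}(y_1^2-y_2^2,\,i(y_1^2+y_2^2),\,2y_1y_2)$ with $y\in\C^2$, $|y|=1$. Then $z$ is a quadratic form in $y$. Factoring it gives $|z|=a\delta_1\delta_2$, where $a$ is a constant comparable to $|\zeta|$ and $\delta_1,\delta_2$ are the chordal distances from $\theta$ to the two zeros. Let $\delta_0$ be the distance between the zeros. Where $\delta_1\le\delta_2$, the distance $\delta_2$ is comparable to $\delta_1+\delta_0$. On that part of $\Sigma_\zeta$, therefore, $\delta_1$ lies in an interval $[t,Ct]$ with $t=t(\zeta)\le C|\zeta|^{-1/2}$. There we also have $|\nabla_\Gamma\chi|\le C|\nabla_\Gamma\log|z||\le C/\delta_1$. The other part is symmetric, and \eqref{geom} follows.

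All norms on holomorphic sections are equivalent. So the second formula for $K$, the area bound and \eqref{ratio} give
\begin{equation}\label{K2}
\big\||\zeta|^{1/2}K_0\big\|_s\le C(\|H\|_s+\|Z_0\|_s)\le C_\varepsilon e^{\varepsilon s}\|W\|_s .
\end{equation}

\emph{Step 4: conclusion.} By ellipticity, $\|f-\Pi f\|_{L^2(\Gamma)}\le C\|\overline\partial f\|_{H^{-1}(\Gamma)}$. The embedding of $H^1(\Gamma)$ into $L^p(\Gamma)$ has norm at most $C\sqrt p$ for $p\ge4$. Moreover $\overline\partial((1-\chi)K)=-(\overline\partial\chi)K_0$. With $1/p+1/\tilde p=1/2$, H\"older's inequality and \eqref{geom} give, for each $\zeta\neq0$,
\[
\|(I-\Pi)((1-\chi)K)\|_{L^2(\Gamma)}\le C\sqrt p\,\|\nabla_\Gamma\chi\|_{L^{\tilde p}(\Gamma)}\|K_0\|_{L^2(\Gamma)}\le C\sqrt p\,|\zeta|^{2/p}\|K_0\|_{L^2(\Gamma)} .
\]
Apply $I-\Pi$ to \eqref{split}, which leaves $\hat W$ unchanged, and interpolate between \eqref{K1} and \eqref{K2}. After division by $\|W\|_s$ we obtain
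\[
1\le Cs^{-1/4}+C\sqrt p\,\big(s^{-1/2}\big)^{1-4/p}\big(C_\varepsilon e^{\varepsilon s}\big)^{4/p}.
\]
Take $p=\varepsilon s$ and let $s\to\infty$. This gives $1\le Ce^4\sqrt\varepsilon$, which is false for small $\varepsilon$. Hence $W=0$.
\end{proof}

\subsection{The Lam\'e coefficients}
Apply Lemma \ref{hol} with $\mathcal F=\operatorname{End}\mathcal E$, $\mathcal AZ=A_2Z-ZA_1$ and $H_0=A_2-A_1$. After a change on a null set, $Z$ is a finite sum of $L^2$ functions of $x$ times holomorphic sections, and \eqref{Req} still holds for every $\theta$ by continuity.

Every holomorphic bundle map $S:\theta^\perp\to\C\theta$ over $\Gamma$ is zero. Indeed, for fixed $y\in\C^3$ we have $S(\theta\times y)=f(\theta,y)\theta$, with $f$ holomorphic on $\Gamma$ and linear in $y$. So $f=l\cdot y$ for a constant vector $l$. Taking $y=\theta$ shows that $l\cdot\theta=0$ for all null vectors $\theta$, and thus $l=0$.

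It follows that
\[
R(\alpha,\beta)=(a\alpha,\ \alpha\ell+M\beta),
\]
where $\ell(x,\theta)\in\theta^\perp$ and $M(x,\theta)\in\operatorname{End}\theta^\perp$. The scalar $a=a(x)$ is independent of $\theta$, being holomorphic on $\Gamma$. Outside $\Omega$ we have $a=1$, $\ell=0$ and $M=I$.

Apply \eqref{Req} to $(0,\beta)$ and use \eqref{A}. The first component gives $k(M\beta)=rk(\beta)$, where $r=a\gamma_1/\gamma_2$. So $M-rI$ maps $\theta^\perp$ into $\C\theta$, and therefore $M=rI$. From now on $\theta$ is fixed. The second component reads
\[
2(\cD r)\beta=r(N_2-N_1)\beta+k(\beta)\big[\gamma_1\ell-r\,\theta\times(b_1n_1-b_2n_2)\big].
\]
Taking first $\beta=\theta$, and then $k(\beta)\ne0$, we find
\begin{equation}\label{rl}
2\cD r=(N_2-N_1)r,\qquad \gamma_1\ell=r\,\theta\times(b_1n_1-b_2n_2).
\end{equation}

Next apply \eqref{Req} to $(1,0)$. By \eqref{rl}, $\gamma_2k(\ell)=a(b_1N_1-b_2N_2)$, so the first component gives
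\[
2\cD a=\gamma_2\big(N_2a-k(\ell)\big)-\gamma_1N_1a=(N_2-N_1)a .
\]
Thus $a$, $r$ and $(\mu_2/\mu_1)^{1/2}$ solve the same equation and agree outside $\Omega$. By Lemma \ref{carl}(3) they are equal. In particular $a=r\ne0$, so $\gamma_1=\gamma_2=:\gamma$ and $b_1=b_2=:b$. The second component is
\[
2\cD\ell=bk(\ell)\,\theta\times n_2+(N_2-\gamma N_1)\ell+r\gamma\,(N_2\,\theta\times n_2-N_1\,\theta\times n_1).
\]
Now $\ell=rb\gamma^{-1}\theta\times(n_1-n_2)$, and $|\theta\times y|\ge|y|$ for real $y$. Hence $|n_1-n_2|\le C|\ell|$, and so $|\cD\ell|\le C|\ell|$. Lemma \ref{carl}(3) gives $\ell=0$, that is, $n_1=n_2$. Since $\mu_1=\mu_2$ outside $\Omega$, they agree everywhere. Then $b_1=b_2$ gives $\lambda_1=\lambda_2$.

\subsection{The density}
The operators $\cP_1$ and $\cP_2$ now differ only in $V$. Let $\xi=e\times\eta$, so that $\theta\cdot\xi=0$ and $\theta\times\xi=i\theta$. Consider the state $X^0$ with
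\[
w^0=\sqrt\mu\,\xi E_\tau,\qquad P^0=-\tfrac12\sqrt\mu\,(n\cdot\xi)E_\tau .
\]
We have $E_\tau^{-1}\div w^0=O(1)$ in $L^\infty(B)$, and
\[
E_\tau^{-1}(n\times\omega^0-\curl\omega^0)=\tfrac\tau2\sqrt\mu\,\big[n\times(\theta\times\xi)-\theta\times(n\times\xi)\big]+O(1)=\tfrac\tau2\sqrt\mu\,(n\cdot\xi)\theta+O(1).
\]
The term of order $\tau$ is cancelled by $E_\tau^{-1}\nabla P^0$. So $E_\tau^{-1}\cP_1X^0=O(1)$. Lemma \ref{carl}(2) gives a solution $X^0+X'$ of the first system with $E_\tau^{-1}X'$ bounded in $L^2(B)$.

Fix $e$ and take these solutions for $m+1$ distinct vectors $\eta$. As in Lemma \ref{R}, a combination $X_\tau$ transfers, and along a sequence its coefficients converge, one of them to some $t\ne0$. Let $\theta$ and $\xi$ belong to that coefficient. In the weighted norm, the first components of the corrections $X'$ are bounded together with their curls. So, after multiplication by $E_\tau^{-1}$, their weak limits are parallel to $\theta$. Passing to a subsequence, we get
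\[
E_\tau^{-1}\theta\times w_\tau\rightharpoonup it\sqrt\mu\,\theta .
\]
Since $\cP_2(\tilde X_\tau-X_\tau)=(0,(V_1-V_2)w_\tau)$, the sequence $E_\tau^{-1}(\tilde X_\tau-X_\tau)$ is bounded by \eqref{transfer}. The proof of Lemma \ref{cgo}(1) shows that a weak limit $Y=(\alpha\theta,k(\beta),\beta)$, which is supported in $\overline\Omega$, satisfies
\[
2\cD\alpha=q(Y)-k(\beta),\qquad 2\cD\beta=q(Y)\,\theta\times n+N\beta+it\sqrt\mu\,(V_1-V_2)\theta ,
\]
where $q(Y)=bk(\beta)+\gamma N\alpha$. Applying $k$ removes the last term and leaves a homogeneous system for $(\alpha,k(\beta))$. By Lemma \ref{carl}(3), both vanish. So $\beta=\beta_0\theta$ and
\[
2\cD(\mu^{-1/2}\beta_0)=it(V_1-V_2).
\]
As $\beta_0$ has compact support, the Fourier transform of $V_1-V_2$ vanishes on the line $\R\xi$. For each $e$, this therefore holds for all but at most $m$ unit vectors $\xi\perp e$. By continuity of the Fourier transform, $V_1=V_2$, that is, $\kappa^2\rho_1=\kappa^2\rho_2$. \qed

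\section{Proof of Theorem \ref{invisible}}
We use a displacement potential of the kind introduced by Hook \cite{Ho} to separate $P$- and $S$-waves in special inhomogeneous media. Put $s=|x|^2/2$, let the ball be $\{s<s_0\}$, and let a prime denote $d/ds$. For any entire solution of $\Delta\varphi+\kappa_p^2\varphi=0$, put $T=x\cdot\nabla\varphi$. We look for a medium with $n=a(s)x$, and a solution of the form
\[
w=f\nabla\varphi+h\varphi x,\qquad P=gT+m\varphi,\qquad g=h-f',
\]
where $f,h,m$ are functions of $s$ which do not depend on $\varphi$. With $p=3h+2sh'-\kappa_p^2f$, we have $\omega=g\nabla\varphi\times x$ and
\begin{align*}
\div w&=(2h-g)T+p\varphi,\\
q(X)&=(bg+\gamma af)T+(bm+2s\gamma ah)\varphi,\\
\nabla P-\curl\omega&=2g'Tx+(m-g-2sg')\nabla\varphi+(m'-\kappa_p^2g)\varphi x,\\
(\div w)n-n\times\omega-Vw&=2ahTx-(2sag+Vf)\nabla\varphi+(ap-Vh)\varphi x .
\end{align*}
Comparing coefficients, we see that $\cP X=0$ for every $\varphi$ provided that
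\begin{gather}
\gamma=\frac{(m-p)f+4sh(h-g)}{mf-2shg},\qquad a=\frac{\gamma g+2(h-g)}{\gamma f},\qquad V=\frac{g-m+2sa(h-g)}{f},\label{alg}\\
f'=h-g,\qquad g'=ah,\qquad m'=\kappa_p^2g+ap-Vh .\label{ode}
\end{gather}

Take $h=\varepsilon h_0$, where $h_0\ne0$ is any real smooth function on $[0,\infty)$ vanishing for $s\ge s_0$. After substitution of \eqref{alg}, \eqref{ode} is a system of ordinary differential equations for $(f,g,m)$. For $\varepsilon=0$ it has the constant solution $(\mu_0,0,-\kappa^2)$, for which
\[
a=0,\qquad V=\kappa_s^2,\qquad \gamma=\frac{\lambda_0+\mu_0}{\lambda_0+2\mu_0}.
\]
The system is smooth near this solution, including at $s=0$. So for small $\varepsilon$ the solution with value $(\mu_0,0,-\kappa^2)$ at $s_0$ exists on $[0,\infty)$, is constant for $s\ge s_0$, and tends to that constant in $C^\infty$ as $\varepsilon\to0$. In accordance with \eqref{coef}, we define
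\[
\mu=\mu_0\exp\int_{s_0}^sa,\qquad \lambda=\frac{\mu}{1-\gamma}-2\mu,\qquad \rho=\kappa^{-2}\mu\,(V+3a+2sa').
\]
These functions are smooth in $x$, equal the background outside the ball, and converge to it in $C^\infty$. So \eqref{adm} holds for small $\varepsilon$. If $\mu$ were constant, then $a=0$, so $g=0$ by \eqref{ode} and $h=0$ by \eqref{alg}. Thus $\mu$ is not constant for $\varepsilon\neq0$.

By Lemma \ref{stokes}, $u=w/\mu$ solves $Lu=0$ in $\R^3$. It equals $\nabla\varphi$ outside the ball, so it is the total field of the incident wave $\nabla\varphi$, and the far field is zero. The choice $\varphi=e^{i\kappa_pd\cdot x}/(i\kappa_p)$ gives $u_p^{\infty,p}=u_s^{\infty,p}=0$. Reciprocity gives $u_p^{\infty,s}=0$. \qed

\section{Appendix}
\subsection{Derivation of the Stokes system}
Let $u\in H^1_{loc}$ and define $X$ by \eqref{state}. From $\mu\div u=\div w-n\cdot w$ we get $\div w=q(X)$ and $P=\lambda\div u+2\div w-n\cdot w$. The stress is
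\[
\sigma(u)=\lambda(\div u)I+\nabla w+\nabla w^\top-w\otimes n-n\otimes w .
\]
We have $\div(\nabla w+\nabla w^\top)=2\nabla\div w-\curl\omega$. Since $n$ is Lipschitz and curl free,
\[
\div(w\otimes n+n\otimes w)=\nabla(n\cdot w)-n\times\omega+n\div w+w\div n .
\]
Hence $Lu=\nabla P-\curl\omega-F(X)$. Conversely, let $X$ be a state with $\cP X=0$. Then $\div w$ and $\curl w$ are in $L^2$, so $u=w/\mu\in H^1_{loc}$. The equation $\div w=q(X)$ shows that $P$ is given by \eqref{state}, and so $Lu=0$. This proves Lemma \ref{stokes}.

\subsection{The weighted estimates}
We prove Lemma \ref{carl} by convexifying the weight, compare \cite{ST}. Let $e,\eta$ be the first two coordinate vectors and let $r$ be the radius of $B$. If $S$ is a constant Hermitian matrix, $\psi''=M>0$ and $y(x_1)$ is smooth with compact support, then
\begin{equation}\label{1d}
M\int|e^\psi y|^2dx_1\le\int|e^\psi(\partial_1+S)y|^2dx_1 .
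\end{equation}
Indeed, with $\tilde y=e^\psi y$, the right side equals $\int|\partial_1\tilde y|^2+|(S-\psi')\tilde y|^2+\psi''|\tilde y|^2$. We use the Fourier transform in $(x_2,x_3)$, with dual variable $\xi'$. The resulting estimates extend to compactly supported $L^2$ functions by mollification.

\emph{Part 3.} The operator $\partial_1+i\partial_2$ becomes $\partial_1-\xi_2$. Use \eqref{1d} with $\psi=Mx_1^2/2$ and take $M$ large to absorb $A$.

\emph{Part 1.} Write the operator $(f,y)\mapsto(\div y,\nabla f-\curl y)$ as $\sum_jJ_j\partial_j$, with real $4\times4$ matrices $J_j$. For real $\xi$ its symbol is $|\xi|$ times an isometry, so $J_j^\top J_l+J_l^\top J_j=2\delta_{jl}I$. After multiplication by $J_1^\top$ it takes the form $\partial_1+S(\xi')$ with $S$ Hermitian. Apply \eqref{1d}, with $\psi=-\tau x_1+Mx_1^2/2$, to $(P,\omega)$ and to $(0,w)$. For $M\geq1$ this gives
\[
\|e^\psi X\|\le CM^{-1/2}\|e^\psi(\div w,\nabla P-\curl\omega)\| .
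\]
A large fixed $M$ absorbs $q(X)$ and $F(X)$.

\emph{Part 2.} Let $\phi=-\tau x_1-Mx_1^2/2$, with $M\ge1$ and $\tau\ge Mr+1$. We first construct a linear right inverse $\mathcal G$ of $\Delta$ on $B$ such that
\begin{equation}\label{G}
\|e^\phi\mathcal Gf\|+\|e^\phi\nabla\mathcal Gf\|\le CM^{-1/2}\|e^\phi f\| .
\end{equation}
Extend $f$ by zero and factor $\Delta=(\partial_1-|\xi'|)(\partial_1+|\xi'|)$ on $-r<x_1<r$. For fixed $\xi'$, duality and \eqref{1d} with $\psi=-\phi$ show that the solution of $(\partial_1-|\xi'|)g=\hat f$ of least weighted norm satisfies $\|e^\phi g\|\le M^{-1/2}\|e^\phi\hat f\|$ in $L^2(-r,r)$. This solution operator is linear and depends continuously on $\xi'$. Next solve $(\partial_1+|\xi'|)y=g$ with $y(-r)=0$. Since $-\phi'\ge1$, multiplication by $e^{2\phi}\overline y$ gives $(1+|\xi'|)\|e^\phi y\|\le\|e^\phi g\|$. Also $\partial_1y=g-|\xi'|y$. Setting $\widehat{\mathcal Gf}=y$ proves \eqref{G}.

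Given $(f_0,f_1)\in L^2(B;\C\times\C^3)$, define a state $\mathcal S(f_0,f_1)$ by
\[
P=\div\mathcal Gf_1,\qquad w=\mathcal Gf_1+\nabla\mathcal G(f_0-P),\qquad \omega=\curl\mathcal Gf_1 .
\]
Then $\div w=f_0$ and $\nabla P-\curl\omega=f_1$. By \eqref{G}, $\mathcal S$ has norm $O(M^{-1/2})$ for the weight $e^\phi$. For a large fixed $M$, the equation $X=\mathcal S\big(f+(q(X),F(X))\big)$ is solved by a Neumann series. Its solution satisfies $\cP X=f$ and the required estimate.

\end{document}
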